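\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\W}{\mathcal{W}}
\newcommand{\lr}{\leq_{\mathrm{lr}}}
\newcommand{\PF}{\mathrm{PF}}
\DeclareMathOperator{\ULC}{ULC}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title[Ultra log-concavity of every order]{Ultra log-concavity of every order\\ under Hadamard products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Br\"and\'en, Ferroni and Jochemko (2024) showed that Hadamard products of polynomially interpolated series preserve ultra log-concavity of the numerators, when the order is the degree of the interpolating polynomial. Liu and Mao (2026) showed that they preserve log-concavity. We prove that ultra log-concavity of every order is preserved, and we find the best resulting order as a function of the amounts by which the given orders exceed the degrees. The main tool is a comparison between Hadamard products and ordinary products, which contains both earlier theorems. We also show that a log-concave numerator and a unimodal numerator yield a unimodal one, and that the P\'olya frequency property of order $r$ is not preserved for any finite $r\geq 3$.
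\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent The Hadamard product multiplies two power series term by term:
\[
\Big(\sum_{j\geq 0} f_jx^j\Big)*\Big(\sum_{j\geq 0} g_jx^j\Big)=\sum_{j\geq 0} f_jg_j\,x^j .
\]
We are concerned with series whose coefficients are the values of a nonzero polynomial $p\in\mathbb{R}[x]$. Such a series has the form
\[
\sum_{j\geq 0}p(j)\,x^j=\frac{\W(p)(x)}{(1-x)^{\deg p+1}},
\]
where $\W(p)$ is a polynomial of degree at most $\deg p$. The Hadamard product of the series of $p$ and $q$ is the series of $pq$, and one would like to know which inequalities pass from the coefficients of $\W(p)$ and $\W(q)$ to those of $\W(pq)$. If $p$ and $q$ are the Ehrhart polynomials of lattice polytopes $P$ and $Q$, these three numerators are the $h^*$-polynomials of $P$, $Q$ and $P\times Q$; see \cite{FH}. For Hilbert series the corresponding operation is the Segre product \cite{FK}.

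We identify a polynomial $f=\sum f_ix^i$ with its sequence of coefficients, extended by zeros. We call $f$ \emph{log-concave} if its coefficients are nonnegative, its support is an interval of integers, and $f_i^2\geq f_{i-1}f_{i+1}$ for all $i$. Thus the absence of internal zeros is always part of the definition. For $m\in\mathbb{Z}\cup\{\infty\}$, let $\ULC(m)$ be the set of log-concave $f$ of degree at most $m$ such that
\[
f_i^2\ \geq\ \Big(1+\frac1i\Big)\Big(1+\frac1{m-i}\Big)f_{i-1}f_{i+1}\qquad\text{for }1\leq i\leq m-1 .
\]
These are the polynomials that are \emph{ultra log-concave of order $m$}. The condition says that $f_i/\binom mi$ is log-concave, or that $i!\,f_i$ is when $m=\infty$. For $m=\deg f$ it consists of Newton's inequalities. Finally, $f$ is \emph{unimodal} if its coefficients are nonnegative and first weakly increase, then weakly decrease. For polynomials of degree $d$ with nonnegative coefficients we have the hierarchy
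\[
\text{real-rooted}\Rightarrow\ULC(d)\Rightarrow\ULC(d+1)\Rightarrow\cdots\Rightarrow\ULC(\infty)\Rightarrow\text{log-concave}\Rightarrow\text{unimodal}.
\]
Three of its levels are known to be preserved.

\begin{theorem}\label{thm:known}
Let $p,q\in\mathbb{R}[x]$ be nonzero.
\begin{enumerate}[\normalfont(i)]
\item \textup{(Wagner \cite[Theorem~0.2]{Wagner})} If all zeros of $\W(p)$ and $\W(q)$ are real and nonpositive, then so are those of $\W(pq)$.
\item \textup{(Br\"and\'en, Ferroni and Jochemko \cite[Theorem~1.2]{BFJ})} If $\W(p)\in\ULC(\deg p)$ and $\W(q)\in\ULC(\deg q)$, then $\W(pq)\in\ULC(\deg pq)$.
\item \textup{(Liu and Mao \cite[Theorem~1.2]{LM})} If $\W(p)$ and $\W(q)$ are log-concave, then so is $\W(pq)$.
\end{enumerate}
\end{theorem}

Part (iii) answered \cite[Question~6.1]{BFJ}. For ordinary products, a theorem of Liggett \cite{Liggett} covers all orders: if $f\in\ULC(m)$ and $g\in\ULC(n)$, then $fg\in\ULC(m+n)$. In part (ii), by contrast, the order is tied to $\deg p$. It gives no information on larger orders, such as $\infty$. It also loses information when $\deg\W(p)<\deg p$, which happens for every lattice polytope without interior lattice points. In particular, as F.~Liu points out in \cite[Section~2]{Liu}, it does not show that Newton's inequalities are preserved.

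Our first main result treats all orders. The right parameter turns out to be the \emph{excess} of the order over $\deg p$, which may have either sign. For $e,e'\in\mathbb{Z}\cup\{\infty\}$ put
\[
e\oplus e':=\max(e,e',0)+\min(e,e',0)=
\begin{cases}
\max(e,e')&\text{if }e,e'\geq0,\\
\min(e,e')&\text{if }e,e'\leq0,\\
e+e'&\text{otherwise.}
\end{cases}
\]

\begin{theorem}\label{thm:main}
If $\W(p)\in\ULC(\deg p+e)$ and $\W(q)\in\ULC(\deg q+e')$, then
\[
\W(pq)\in\ULC\big(\deg pq+(e\oplus e')\big).
\]
For every pair $(e,e')$, this statement becomes false if $e\oplus e'$ is replaced by a smaller integer.
\end{theorem}

Theorem~\ref{thm:known}(ii) is the case $e=e'=0$. Since $e\oplus e=e$, the polynomials $p$ with $\W(p)\in\ULC(\deg p+e)$ are closed under multiplication for each $e$, including $e=\infty$. Positive excesses therefore do not accumulate, as they do in Liggett's theorem. The optimality is among statements valid in all degrees; prescribed degrees are discussed in Section~\ref{sec:final}. Nonpositive excesses give the following.

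\begin{corollary}\label{cor:newton}
If $\W(p)\in\ULC(\deg\W(p))$ and $\W(q)\in\ULC(\deg\W(q))$, then $\W(pq)\in\ULC(\deg\W(pq))$.
\end{corollary}

The case of nonpositive excesses follows from a variation on the argument of \cite{BFJ}, which uses Lorentzian polynomials. For positive excesses we use a different method. It gives our second main result, which transfers a single inequality, with an arbitrary constant, from ordinary products to the Hadamard product.

\begin{theorem}\label{thm:comparison}
Let $\W(p)$ and $\W(q)$ be log-concave, and fix $i\in\mathbb{Z}$ and $c\geq1$. Suppose that the inequality
\[
f_i^2\geq c\,f_{i-1}f_{i+1}
\]
holds for $f=(1+\lambda x)^{\deg q}\,\W(p)$ and for $f=(1+\lambda x)^{\deg p}\,\W(q)$, for all $\lambda>0$. Then it holds for $f=\W(pq)$.
\end{theorem}

For $c=1$ the hypothesis is automatic, and we recover the theorem of Liu and Mao.

At the bottom of the hierarchy, unimodality is not preserved \cite[Example~3.5]{FH}. For ordinary products, it is preserved when one of the two factors is log-concave \cite{KG}. The same is true here.

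\begin{theorem}\label{thm:unimodal}
If $\W(p)$ is unimodal and $\W(q)$ is log-concave, then $\W(pq)$ is unimodal.
\end{theorem}

All of these results apply to $h^*$-polynomials of Cartesian products. For instance, $h^*_{P\times Q}$ is unimodal whenever $h^*_P$ is unimodal and $h^*_Q$ is log-concave.

There is a second classical scale between log-concavity and real-rootedness. A polynomial $f$ is a \emph{P\'olya frequency sequence of order $r$}, or $\PF_r$, if all minors of size at most $r$ of the matrix $(f_{i-j})_{i,j}$ are nonnegative. Here $\PF_1$ means nonnegative, $\PF_2$ means log-concave, and $\PF_\infty$ means nonnegative and real-rooted \cite{Karlin}. These three properties are preserved, by \cite{FK} and Theorem~\ref{thm:known}, so one might expect the same for every $r$. Our last result shows that there are no other cases. Note that $\W(x+1)=1$ is $\PF_\infty$.

\begin{theorem}\label{thm:pf}
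For every integer $r\geq3$ there is a polynomial $p$ such that $\W(p)$ is $\PF_r$ and $\W((x+1)p)$ is not.
\end{theorem}

\subsection*{Outline}
Section~\ref{sec:comparison} expresses the coefficients of $\W(pq)$ as integrals and proves Theorem~\ref{thm:comparison}. Section~\ref{sec:ulc} contains the proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:newton}. Theorems~\ref{thm:unimodal} and~\ref{thm:pf} are proved in Sections~\ref{sec:unimodal} and~\ref{sec:pf}. Section~\ref{sec:final} describes what remains open.

\section{Comparison with ordinary products}\label{sec:comparison}

\noindent This section proves Theorem~\ref{thm:comparison}, together with a monotonicity property that is needed later. We first recall some standard facts on total positivity of order two; see \cite{Karlin}.

For nonnegative sequences $f$ and $g$, write $f\lr g$ if $f_ig_j\geq f_jg_i$ whenever $i<j$. This is the \emph{likelihood ratio order}. If $f\lr g\lr h$ and $g\neq0$, then $f\lr h$. A polynomial $f$ with nonnegative coefficients is log-concave if and only if $f\lr xf$. By the Cauchy--Binet formula, a linear map preserves $\lr$ if the entries and the $2\times2$ minors of its matrix are nonnegative. In particular, multiplication by a log-concave polynomial preserves $\lr$, and products of log-concave polynomials are log-concave.

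\subsection{An integral formula}
Fix integers $a,b\geq0$. Given polynomials $u$ and $v$ of any degrees, define polynomials $U_i(t)$ and $V_i(t)$ by
\[
\sum_iU_i(t)\,x^i=(1-t+tx)^b\,u(x),\qquad \sum_iV_i(t)\,x^i=\big(t+(1-t)x\big)^a\,v(x),
\]
and define the polynomial $u\bullet v=u\bullet_{a,b}v$ by
\begin{equation}\label{eq:integral}
(u\bullet v)_i=\frac{(a+b+1)!}{a!\,b!}\int_0^1U_i(t)V_i(t)\,dt .
\end{equation}
This product is bilinear and satisfies $(xu)\bullet(xv)=x\,(u\bullet v)$. The substitution $t\mapsto1-t$ gives $u\bullet_{a,b}v=v\bullet_{b,a}u$. The use of the beta integral in the next lemma also appears in \cite[Section~3]{LM}.

\begin{lemma}\label{lem:formula}
If $\deg u\leq a$ and $\deg v\leq b$, then
\[
\frac{u}{(1-x)^{a+1}}*\frac{v}{(1-x)^{b+1}}=\frac{u\bullet v}{(1-x)^{a+b+1}} .
\]
In particular, $\W(pq)=\W(p)\bullet\W(q)$ when $a=\deg p$ and $b=\deg q$.
\end{lemma}

\begin{proof}
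By bilinearity, take $u=x^k$ and $v=x^\ell$ with $0\leq k\leq a$ and $0\leq\ell\leq b$. Then $U_iV_i=\binom b{i-k}\binom a{i-\ell}t^{a-k+\ell}(1-t)^{b+k-\ell}$, so
\begin{equation}\label{eq:kernel}
(x^k\bullet x^\ell)_i=\binom{a+b}{a}\frac{\binom b{i-k}\binom a{i-\ell}}{\binom{a+b}{a-k+\ell}}=\binom{a-k+\ell}{i-k}\binom{b+k-\ell}{i-\ell}.
\end{equation}
Since $x^k/(1-x)^{a+1}=\sum_{j\geq0}\binom{j+a-k}{a}x^j$, the claim is the identity
\[
\binom{j+a-k}{a}\binom{j+b-\ell}{b}=\sum_i\binom{a-k+\ell}{i-k}\binom{b+k-\ell}{i-\ell}\binom{j+a+b-i}{a+b},
\]
which is \cite[Lemma~2.3]{BFJ}; see also \cite{FK}.
\end{proof}

Suppose that $u$ and $v$ are nonnegative, and that their supports are the integer intervals $[k_0,k_1]$ and $[\ell_0,\ell_1]$. Then $U_i$ is positive on $(0,1)$ for $k_0\leq i\leq k_1+b$ and is identically zero otherwise, and similarly for $V_i$. Hence
\begin{equation}\label{eq:support}
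\supp(u\bullet v)=[k_0,k_1+b]\cap[\ell_0,\ell_1+a],
\end{equation}
and $u\bullet v$ has no internal zeros.

The next lemma collects three properties of the functions $U_i$. The first two are well known. The third extends a result of \cite[Section~3]{LM} to subintervals, which is essential for us. Its proof is a classical sign change argument for moments, in the manner of \cite{KPB}. We write $\beta_j(t)=\binom bjt^j(1-t)^{b-j}$.

\begin{lemma}\label{lem:bernstein}
Let $u$ be log-concave.
\begin{enumerate}[\normalfont(i)]
\item If $U_i$ and $U_{i+1}$ are nonzero, then $U_{i+1}/U_i$ is nondecreasing on $(0,1)$.
\item If $U_i$ is nonzero, then $\log U_i$ is concave on $(0,1)$.
\item Let $I\subseteq(0,1)$ be a nonempty open interval, and let $\varphi$ be a bounded positive function on $I$ such that $\log\varphi$ is concave. Then the sequence $\big(\int_IU_i\,\varphi\,dt\big)_i$ is log-concave.
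\end{enumerate}
If $v$ is log-concave, the same statements hold for the $V_i$, except that $V_{i+1}/V_i$ is nonincreasing.
\end{lemma}

\begin{proof}
(i) For $0<s<t<1$ we have $(1-s+sx)^b\lr(1-t+tx)^b$. Multiplying by $u$ gives $U_i(s)U_{i+1}(t)\geq U_{i+1}(s)U_i(t)$.

(ii) If $b\leq1$, then $U_i$ is affine. Let $b\geq2$, fix $t\in(0,1)$, and let $c_j$ be the coefficient of $x^{i-j}$ in the log-concave polynomial $(1-t+tx)^{b-2}u$. Then
\begin{align*}
U_i&=(1-t)^2c_0+2t(1-t)c_1+t^2c_2,\\
U_i'&=b\big((1-t)(c_1-c_0)+t(c_2-c_1)\big),\\
U_i''&=b(b-1)(c_0-2c_1+c_2).
\end{align*}
It follows that
\[
\frac{(U_i')^2}{b^2}-\frac{U_iU_i''}{b(b-1)}=c_1^2-c_0c_2\geq0,
\]
and so $U_iU_i''\leq(U_i')^2$.

(iii) Extend $\varphi$ by zero to $(0,1)$ and put $m_j=\int_0^1\beta_j\varphi\,dt>0$ for $0\leq j\leq b$. The sequence in question is that of the polynomial $u\cdot\sum_jm_jx^j$. It therefore suffices to prove $m_j^2\geq m_{j-1}m_{j+1}$ for $1\leq j\leq b-1$.

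For $C,\lambda>0$ let $\psi(t)=C\,(t+\lambda(1-t))^{-b-2}$. The substitution $\tau=t/(t+\lambda(1-t))$ gives
\[
\int_0^1\beta_k\psi\,dt=\frac{C}{b+1}\,\lambda^{k-b-1}\qquad(0\leq k\leq b).
\]
Choose $C$ and $\lambda$ so that this equals $m_k$ for $k=j-1$ and $k=j$. For $k=j+1$ it then equals $m_j^2/m_{j-1}$. Put $\delta=\beta_{j-1}\cdot(\varphi-\psi)$ and $\sigma(t)=t/(1-t)$. Since $\beta_j$ and $\beta_{j+1}$ are positive multiples of $\sigma\beta_{j-1}$ and $\sigma^2\beta_{j-1}$, we know that $\int\delta=\int\sigma\delta=0$, and we must show that $\int\sigma^2\delta\leq0$.

This is clear if $\delta\leq0$ everywhere. Otherwise, as $\log\psi$ is convex, the set where $\delta>0$ is a nonempty interval $(t_1,t_2)$. We have $t_2<1$, for otherwise $(\sigma-\sigma(t_1))\delta$ would be nonnegative, positive on an interval, and of integral zero. Now $(\sigma-\sigma(t_1))(\sigma-\sigma(t_2))\,\delta\leq0$ on $(0,1)$, and integrating gives $\int\sigma^2\delta\leq0$.

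The statements for the $V_i$ follow by substituting $1-t$ for $t$.
\end{proof}

\subsection{Proof of the comparison theorem}
Lemma~\ref{lem:bernstein}(iii) lets us shift the index of one of the two factors in \eqref{eq:integral} while the other stays fixed. We will cut $(0,1)$ into intervals, and decide on each interval which factor to fix. The fixed factor supplies the constant $c$. Cutting at points where two masses balance is an idea familiar from the localization method of Lov\'asz and Simonovits \cite{LS}.

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Let $a=\deg p$, $b=\deg q$, $u=\W(p)$ and $v=\W(q)$. Put $w_j=\int_0^1U_jV_j\,dt$. By Lemma~\ref{lem:formula}, we must show that $w_i^2\geq c\,w_{i-1}w_{i+1}$. We may assume that $w_{i-1}w_{i+1}>0$. Then $U_j$ and $V_j$ are positive on $(0,1)$ for $j=i-1,i,i+1$, and the hypothesis says that
\begin{equation}\label{eq:pointwise}
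U_i^2\geq c\,U_{i-1}U_{i+1}\quad\text{and}\quad V_i^2\geq c\,V_{i-1}V_{i+1}\qquad\text{on }(0,1).
\end{equation}

Consider the probability densities $\mu_\pm=U_{i\pm1}V_{i\pm1}/w_{i\pm1}$ on $(0,1)$, and let
\[
F(\tau)=\int_0^\tau(\mu_--\mu_+)\,dt .
\]
This is a polynomial with $F(0)=F(1)=0$. So we can cut $(0,1)$ into finitely many intervals $I$ such that $F$ vanishes at both ends of $I$ and does not change sign on $I$. On each of them $\mu_+$ and $\mu_-$ have the same mass $\theta_I$, and $\sum_I\theta_I=1$. It suffices to prove
\begin{equation}\label{eq:local}
\int_IU_iV_i\,dt\ \geq\ \theta_I\sqrt{c\,w_{i-1}w_{i+1}}
\end{equation}
for each $I=(t_1,t_2)$, and then to sum over $I$.

Suppose first that $F\geq0$ on $I$. Then $\int_\tau^{t_2}(\mu_+-\mu_-)\,dt=F(\tau)\geq0$ for all $\tau\in[t_1,t_2]$. Integrating over level sets, we get
\begin{equation}\label{eq:dominance}
\int_IR\,\mu_+\,dt\ \geq\ \int_IR\,\mu_-\,dt
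\end{equation}
for every positive nondecreasing function $R$ on $I$. By Lemma~\ref{lem:bernstein} we may take $R=V_i/V_{i+1}$. For this choice, \eqref{eq:pointwise} gives
\[
U_{i+1}V_i=w_{i+1}\,R\,\mu_+\qquad\text{and}\qquad U_{i-1}V_i\geq c\,w_{i-1}\,R^{-1}\mu_- .
\]
By Lemma~\ref{lem:bernstein}(ii), we can apply Lemma~\ref{lem:bernstein}(iii) with $\varphi=V_i$. Together with \eqref{eq:dominance} and the Cauchy--Schwarz inequality, this yields
\begin{align*}
\Big(\int_IU_iV_i\,dt\Big)^2&\geq\int_IU_{i+1}V_i\,dt\int_IU_{i-1}V_i\,dt\\
&\geq c\,w_{i-1}w_{i+1}\int_IR\,\mu_-\,dt\int_IR^{-1}\mu_-\,dt\ \geq\ c\,w_{i-1}w_{i+1}\,\theta_I^2 ,
\end{align*}
which is \eqref{eq:local}.

Suppose now that $F\leq0$ on $I$. Then $\int_{t_1}^\tau(\mu_+-\mu_-)\,dt=-F(\tau)\geq0$, so \eqref{eq:dominance} holds for every positive nonincreasing $R$. We take $R=U_i/U_{i+1}$ and repeat the argument with $U$ and $V$ interchanged.
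\end{proof}

\subsection{Monotonicity}
Like ordinary multiplication by a log-concave polynomial, the product $\bullet$ respects the likelihood ratio order.

\begin{lemma}\label{lem:monotone}
If $v$ is log-concave and $u\lr\tilde u$, then $u\bullet v\lr\tilde u\bullet v$. The same holds with the roles of the two arguments interchanged.
\end{lemma}

\begin{proof}
Let $g^{(i)}$ be the polynomial with coefficients $g^{(i)}_j=\int_0^1\beta_jV_i\,dt$ for $0\leq j\leq b$. Up to a positive constant, $(u\bullet v)_i$ equals $\sum_kM_{ik}u_k$, where $M_{ik}=g^{(i)}_{i-k}$ for $i,k\in\mathbb{Z}$. We show that the $2\times2$ minors of $M$ are nonnegative. The nonzero rows of $M$ are those with $V_i\neq0$, and they are consecutive. By transitivity, it is enough to show that $M_{i,\,\cdot}\lr M_{i+1,\,\cdot}$ when both rows are nonzero.

For $j<j'$, the difference $g^{(i+1)}_jg^{(i)}_{j'}-g^{(i+1)}_{j'}g^{(i)}_j$ equals
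\[
\iint_{0<s<t<1}\big(\beta_j(s)\beta_{j'}(t)-\beta_{j'}(s)\beta_j(t)\big)\big(V_{i+1}(s)V_i(t)-V_i(s)V_{i+1}(t)\big)\,ds\,dt ,
\]
and both factors are nonnegative, the second by Lemma~\ref{lem:bernstein}(i). Moreover, $g^{(i)}$ is log-concave by Lemma~\ref{lem:bernstein}(iii), applied with $u=1$ and $\varphi=V_i$. Thus
\[
g^{(i+1)}\lr g^{(i)}\lr xg^{(i)} .
\]
Since $M_{i+1,k}=g^{(i+1)}_{i+1-k}$ and $M_{ik}=(xg^{(i)})_{i+1-k}$, and reversing two sequences reverses their order, we get $M_{i,\,\cdot}\lr M_{i+1,\,\cdot}$. The last assertion follows from $u\bullet_{a,b}v=v\bullet_{b,a}u$.
\end{proof}

\section{Ultra log-concavity}\label{sec:ulc}

\noindent We now prove Theorem~\ref{thm:main}. It is useful to let both ends of the range of indices vary. For $A\in\mathbb{R}\cup\{-\infty\}$ and $B\in\mathbb{R}\cup\{\infty\}$, let $\ULC[A,B]$ be the set of log-concave polynomials $f$ with support in $[A,B]$ such that
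\[
f_i^2\geq\Big(1+\frac1{i-A}\Big)\Big(1+\frac1{B-i}\Big)f_{i-1}f_{i+1}\qquad\text{for }A+1\leq i\leq B-1 .
\]
These sets grow with the interval $[A,B]$. We have $\ULC(m)=\ULC[0,m]$, and $\ULC[-\infty,\infty]$ consists of all log-concave polynomials. For integers $A$ and $B$, a polynomial $f$ with support in $[A,B]$ lies in $\ULC[A,B]$ if and only if the sequence $(k-A)!\,(B-k)!\,f_k$ is log-concave.

\subsection{Nonnegative excesses}
We begin with a lemma on sums. The relation it assumes between $f$ and $g$ is a form of the synchronicity studied in \cite{GMTW}.

\begin{lemma}\label{lem:sum}
Let $f\in\ULC[A,B-1]$ and $g\in\ULC[A+1,B]$ satisfy $f\lr xg$ and $g\lr xf$. If $h=f+g$ has no internal zeros, then $h\in\ULC[A,B]$.
\end{lemma}

\begin{proof}
Fix $i$ with $A+1\leq i\leq B-1$. The numbers $\xi=1/(i-A)$ and $\eta=1/(B-i)$ lie in $[0,1]$. Put
\[
\alpha=\frac{1-\eta}{1+\xi},\qquad\gamma=\frac{1-\xi}{1+\eta}.
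\]
Then $f_{i-1}f_{i+1}\leq\alpha f_i^2$. Indeed, this is the defining inequality if $i\leq B-2$, and otherwise $f_{i+1}=0$. Likewise $g_{i-1}g_{i+1}\leq\gamma g_i^2$.

Let $P=f_{i-1}g_{i+1}$, $Q=f_{i+1}g_{i-1}$ and $T=f_ig_i$. The two order relations give $P,Q\leq T$, and the previous paragraph gives $PQ\leq\alpha\gamma T^2$. From $(T-P)(T-Q)\geq0$ we obtain $P+Q\leq(1+\alpha\gamma)T$; this also holds if $T=0$, since then $P=Q=0$. Therefore
\[
h_{i-1}h_{i+1}\leq\alpha f_i^2+(1+\alpha\gamma)f_ig_i+\gamma g_i^2=(\alpha f_i+g_i)(f_i+\gamma g_i).
\]
By the inequality of arithmetic and geometric means,
\[
(1+\xi)(1+\eta)\,h_{i-1}h_{i+1}\leq\big((1-\eta)f_i+(1+\xi)g_i\big)\big((1+\eta)f_i+(1-\xi)g_i\big)\leq h_i^2 .\qedhere
\]
\end{proof}

The next statement interpolates between parts (ii) and (iii) of Theorem~\ref{thm:known}, which are the cases $[A,B]=[0,\deg pq]$ and $[A,B]=[-\infty,\infty]$.

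\begin{theorem}\label{thm:two-sided}
If $\W(p)\in\ULC[A,B-\deg q]$ and $\W(q)\in\ULC[A,B-\deg p]$, then $\W(pq)\in\ULC[A,B]$.
\end{theorem}

\begin{proof}
Let $\lambda>0$. If $f\in\ULC[A,B']$, then $(1+\lambda x)f\in\ULC[A,B'+1]$, by Lemma~\ref{lem:sum} with $g=\lambda xf$. (For integer endpoints this is a case of Liggett's theorem.) Hence both $(1+\lambda x)^{\deg q}\W(p)$ and $(1+\lambda x)^{\deg p}\W(q)$ lie in $\ULC[A,B]$. Theorem~\ref{thm:comparison} transfers each defining inequality to $\W(pq)$. By \eqref{eq:support}, the support of $\W(pq)$ is an interval contained in $[A,B]$.
\end{proof}

\subsection{Negative excesses}
Here we use Lorentzian polynomials, as in \cite{BFJ}. They form a class of homogeneous polynomials with nonnegative coefficients, and we need only the following properties, due to Br\"and\'en and Huh.

\begin{theorem}[\cite{BH}]\label{thm:lorentzian}\leavevmode
\begin{enumerate}[\normalfont(i)]
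\item \textup{(Example 2.26)} The form $\sum_{k=0}^df_kx^ky^{d-k}$ is Lorentzian if and only if $\sum_kf_kx^k\in\ULC(d)$.
\item \textup{(Corollary 2.32, Theorem 2.10)} Lorentzian polynomials are closed under products and under setting variables equal to each other.
\item \textup{(Proposition 3.1)} Suppose that a Lorentzian polynomial has degree at most $N$ in a variable $s$. Replace each power $s^j$ by $\binom Nj^{-1}e_j(s_1,\dots,s_N)$, where $e_j$ is the elementary symmetric polynomial in $N$ new variables. Then the result is Lorentzian.
\end{enumerate}
\end{theorem}

For the rest of this subsection, fix integers $a\geq0$ and $0\leq n\leq b$, and a nonzero polynomial $v\in\ULC(n)$.

\begin{lemma}\label{lem:polarization}
Let $A$ be an integer with $0\leq A\leq a$. If $u\in\ULC[A,a]$, then $u\bullet v\in\ULC[A,a+n]$.
\end{lemma}

\begin{proof}
The polynomial
\[
\Big(\sum_ku_k\,x^{k-A}s^{a-k}\Big)\Big(\sum_\ell v_\ell\,s^\ell y^{n-\ell}\Big)
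\]
is Lorentzian and has degree at most $a+b$ in $s$. Apply Theorem~\ref{thm:lorentzian}(iii) with $N=a+b$, and then set $b$ of the new variables equal to $x$ and the other $a$ equal to $y$. The monomial $x^{k-A}y^{n-\ell}s^{a-k+\ell}$ becomes
\[
\binom{a+b}{a-k+\ell}^{-1}\sum_i\binom b{i-k}\binom a{i-\ell}\,x^{i-A}y^{a+n-i}.
\]
Comparing with \eqref{eq:kernel}, we see that $\sum_i(u\bullet v)_i\,x^{i-A}y^{a+n-i}$ is Lorentzian.
\end{proof}

The lower endpoint $A$ in this lemma is the same for $u$ and for $u\bullet v$. This is what allows us to raise the upper endpoint by induction.

\begin{proposition}\label{prop:mixed}
Let $A$ and $B$ be integers with $0\leq A\leq a\leq B$. If $u\in\ULC[A,B]$ and $\deg u\leq a$, then $u\bullet v\in\ULC[A,B+n]$.
\end{proposition}

\begin{proof}
We use induction on $B-A$. If $B=a$, or if $u$ has at most one nonzero coefficient, then $u\in\ULC[A,a]$ and Lemma~\ref{lem:polarization} applies. So assume that $u$ has at least two nonzero coefficients and that $A<a<B$. Write $(B-A)u=u^0+u^1$, where
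\[
u^0_k=(B-k)\,u_k,\qquad u^1_k=(k-A)\,u_k .
\]
Since $(k-A)/(B-k)$ increases with $k$, we have $u^0\lr u^1$. The sequence $\hat u_k=(k-A)!\,(B-k)!\,u_k$ is log-concave. For $A+1\leq k\leq B$ we have
\[
u^1_k=\frac{\hat u_k}{(k-A-1)!\,(B-k)!},\qquad(xu^0)_k=\frac{\hat u_{k-1}}{(k-A-1)!\,(B-k)!},
\]
and all other coefficients of $u^1$ and $xu^0$ vanish. These formulas show that $u^0\in\ULC[A,B-1]$, that $u^1\in\ULC[A+1,B]$, and that $u^1\lr xu^0$.

Put $f=u^0\bullet v$ and $g=u^1\bullet v$. By induction, $f\in\ULC[A,B+n-1]$ and $g\in\ULC[A+1,B+n]$. Lemma~\ref{lem:monotone} and the log-concavity of $g$ and $v$ give
\[
f\lr g\lr xg,\qquad g\lr(xu^0)\bullet v\lr(xu^0)\bullet(xv)=xf .
\]
Both $u^1$ and $xu^0$ have a positive coefficient in some degree at most $a$, so the two middle terms are nonzero by \eqref{eq:support}. Hence $f\lr xg$ and $g\lr xf$. The sum $f+g=(B-A)\,u\bullet v$ has no internal zeros, and Lemma~\ref{lem:sum} completes the proof.
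\end{proof}

\subsection{Proof of the main theorem}
The following example will give the optimality.

\begin{example}\label{ex:sharp}
Fix integers $e\geq1$ and $b\geq0$. Let $q=\binom{x+b}{b}$, so that $\W(q)=1$. For $a\geq2$ and $\lambda>0$, let $p$ be the polynomial of degree $a$ with
\[
\W(p)=\sum_{k=0}^a\binom{a+e}{k}\lambda^kx^k\in\ULC(a+e).
\]
We claim that $w=\W(pq)$ does not lie in $\ULC(a+e-1)$ for suitable $a$ and $\lambda$. By \eqref{eq:kernel}, $\lambda^{-i}w_i\to\binom{a+e}{i}\binom{b+i}{i}$ as $\lambda\to\infty$, for $0\leq i\leq a$. Thus
\[
\lim_{\lambda\to\infty}\frac{w_{a-1}^2}{w_{a-2}w_a}=\frac{a}{a-1}\cdot\frac{e+2}{e+1}\cdot\frac{a(a+b-1)}{(a-1)(a+b)} .
\]
Membership in $\ULC(a+e-1)$ requires this ratio to be at least $\frac a{a-1}\cdot\frac{e+1}{e}$. Since $\frac{e+2}{e+1}<\frac{e+1}e$, the requirement fails for all large $a$, once $\lambda$ is large enough.
\end{example}

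\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a=\deg p$ and $b=\deg q$, and assume by symmetry that $e\geq e'$. If $e'\geq0$ or $e=\infty$, then $e\oplus e'=e$, and we apply Theorem~\ref{thm:two-sided} with $[A,B]=[0,a+b+e]$. Otherwise $e$ is finite and $e'<0$. We then apply Proposition~\ref{prop:mixed} with $A=0$, $B=a+\max(e,0)$ and $n=b+e'$, for which $B+n=a+b+(e\oplus e')$.

We turn to optimality. If $e\leq0$, choose $a\geq-e$ and $b\geq-e'$, and take $\W(p)=(1+x)^{a+e}$ and $\W(q)=(1+x)^{b+e'}$. By \eqref{eq:support}, $\W(pq)$ has degree $a+b+e'=a+b+(e\oplus e')$, so it lies in no class of smaller order. If $1\leq e<\infty$, use Example~\ref{ex:sharp} with $b=-\min(e',0)$. There $\W(q)=1\in\ULC(b+e')$, and the excluded order is $a+e-1=a+b+(e\oplus e')-1$. For $e=\infty$, the same examples with arbitrarily large finite $e$ exclude every integer.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:newton}]
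Take $e=\deg\W(p)-\deg p\leq0$ and $e'=\deg\W(q)-\deg q\leq0$ in Theorem~\ref{thm:main}. By \eqref{eq:support}, the resulting order $\deg pq+\min(e,e')$ is the degree of $\W(pq)$.
\end{proof}

\section{Unimodality}\label{sec:unimodal}

\noindent A polynomial $w$ with nonnegative coefficients is unimodal if and only if no negative coefficient of $(1-x)w$ precedes a positive one. Multiplying a numerator by $1-x$ amounts to raising the exponent in the denominator, so this criterion fits well with Hadamard products.

\begin{proof}[Proof of Theorem~\ref{thm:unimodal}]
Let $a=\deg p$, $b=\deg q$ and $v=\W(q)$. Since $\W(p)$ is unimodal, we can write $(1-x)\W(p)=u^+-u^-$, where $u^+$ and $u^-$ are nonnegative of degree at most $a+1$, and every exponent occurring in $u^+$ is smaller than every exponent occurring in $u^-$. In particular $u^+\lr u^-$.

The series of $p$ equals $(u^+-u^-)/(1-x)^{a+2}$. Lemma~\ref{lem:formula}, with $a+1$ in place of $a$, gives
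\[
(1-x)\,\W(pq)=f-g,\qquad\text{where } f=u^+\bullet_{a+1,b}v\ \text{ and }\ g=u^-\bullet_{a+1,b}v .
\]
By Lemma~\ref{lem:monotone} we have $f\lr g$. If there were $i<j$ with $f_i<g_i$ and $f_j>g_j$, then $f_ig_j<f_jg_i$, a contradiction. As $\W(pq)$ is nonnegative by \eqref{eq:integral}, it is unimodal.
\end{proof}

\section{P\'olya frequency sequences of finite order}\label{sec:pf}

\noindent To prove Theorem~\ref{thm:pf}, we perturb a polynomial that is $\PF_r$ but has many vanishing minors of size $r$. We use the extremal polynomials from Schoenberg's work \cite{Schoenberg}.

Let $r\geq3$ and $s=r-1$. For an integer $n>r$, put $d=n-s$ and $\theta=\pi/n$, and define
\[
\xi_j=e^{\mathrm{i}(d+1-2j)\theta}\quad(1\leq j\leq d),\qquad\zeta_j=e^{\mathrm{i}(s+1-2j)\theta}\quad(1\leq j\leq s),\qquad u(x)=\prod_{j=1}^d(1+\xi_jx).
\]
The numbers $-\xi_j$ and $\zeta_j$ together are the $n$ roots of $z^n=(-1)^{s+1}$. Hence
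\[
u(x)\prod_{j=1}^s(1-\zeta_jx)=1+(-1)^sx^n .
\]
Expanding $\prod_j(1-\zeta_jx)^{-1}$ in partial fractions, we get
\begin{equation}\label{eq:exponential}
u_k=\sum_{j=1}^sc_j\zeta_j^k\quad\text{for }-s<k<n,\qquad\text{where } c_j=\prod_{l\neq j}(1-\zeta_l/\zeta_j)^{-1}.
\end{equation}
For $-s<k<0$ both sides are zero, because $\prod_j(1-\zeta_jx)^{-1}$ vanishes to order $s$ at infinity. The next lemma is due to Schoenberg; we include a short proof.

\begin{lemma}\label{lem:schoenberg}
The polynomial $u$ is $\PF_r$.
\end{lemma}

\begin{proof}
We use standard facts on Schur polynomials \cite[Chapter~I]{Macdonald}. We have $u_k=e_k(\xi_1,\dots,\xi_d)$. By the dual Jacobi--Trudi identity, a minor of $(u_{i-j})$ of size at most $r$ is either zero or a skew Schur polynomial $s_{\lambda/\mu}(\xi)$ with $\lambda_1\leq r$. The latter is a nonnegative combination of values $s_\nu(\xi)$, where $\nu_1\leq r$ and $\nu$ has at most $d$ parts. By the formula for the principal specialization,
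\[
s_\nu(\xi)=\prod_{1\leq i<j\leq d}\frac{\sin((\nu_i-\nu_j+j-i)\theta)}{\sin((j-i)\theta)} .
\]
This is nonnegative, since $0<\nu_i-\nu_j+j-i\leq r+d-1=n$.
\end{proof}

\begin{lemma}\label{lem:perturbation}
There are integers $n>r$ and $T\geq1$ such that $w=\sum_k(k+T)\,u_kx^k$ is not $\PF_r$.
\end{lemma}

\begin{proof}
Let first $r=3$. Take $n=10$ and $T=1$, and put $\gamma=2\cos\theta$, so that $\gamma^2=(5+\sqrt5)/2$. Here $u_k=\sin((k+1)\theta)/\sin\theta$ for $0\leq k\leq8$, and
\[
w_5=6\gamma(\gamma^2-2),\qquad w_6=7(\gamma^2-1),\qquad w_7=8\gamma,\qquad w_8=9,\qquad w_9=0 .
\]
Therefore
\[
\det(w_{7+i-j})_{i,j=1}^3=w_7^3-2w_6w_7w_8+w_5w_8^2=\gamma(36-10\gamma^2)=\gamma(11-5\sqrt5)<0 .
\]

Now let $r\geq4$. For $1\leq k<d$ consider
\[
\Delta_k(\varepsilon)=\det\big((1+\varepsilon(k+i-j))\,u_{k+i-j}\big)_{i,j=1}^r .
\]
It suffices to find $n$ and $k$ such that $\Delta_k(\varepsilon)<0$ for all small $\varepsilon>0$, since we may then take $\varepsilon=1/T$. Fix $n$ and $k$ for the moment. All the indices $m=k+i-j$ lie in the range of \eqref{eq:exponential}. As $1+\varepsilon m=e^{\varepsilon m}\cos(\varepsilon m)+O(\varepsilon^3)$, we have
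\[
\Delta_k(\varepsilon)=e^{rk\varepsilon}\det\Big(\sum_zC_z\,z^{k+i-j}\Big)_{i,j=1}^r+O(\varepsilon^3).
\]
Here $z$ runs over the $2s$ points $\zeta_le^{\pm\mathrm{i}\varepsilon}$, which come in $s$ pairs, and $C_z=c_l/2$ on the $l$-th pair. These points lie on the unit circle, so the Cauchy--Binet and Vandermonde formulas give
\begin{equation}\label{eq:cauchy-binet}
\det\Big(\sum_zC_z\,z^{k+i-j}\Big)_{i,j=1}^r=\sum_{|S|=r}\ \prod_{z\in S}C_zz^k\prod_{\{z,z'\}\subseteq S}|z-z'|^2 .
\end{equation}
Since $r=s+1$, each set $S$ contains a full pair, and each full pair contributes a factor $4\sin^2\varepsilon$. Up to $O(\varepsilon^4)$, we need only the sets made of one full pair and one point from every other pair. There are $2^{s-1}$ of these for each choice of the full pair. Using $\prod_l\zeta_l=1$ and $|c_j|^{-1}=\prod_{l\neq j}|\zeta_j-\zeta_l|$, we obtain
\[
\Delta_k(\varepsilon)=\varepsilon^2D\,G_k+O(\varepsilon^3),\qquad D=\prod_lc_l\prod_{l<l'}|\zeta_l-\zeta_{l'}|^2,\qquad G_k=\sum_{j=1}^s\frac{\zeta_j^k}{\overline{c_j}} .
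\]
The analogue of \eqref{eq:cauchy-binet} for the sum \eqref{eq:exponential} shows that $D=\det(u_{i-j})_{i,j=1}^s=1$. In particular $G_k$ is real, and it remains to make it negative.

The terms $j=1$ and $j=s$ of $G_k$ are complex conjugates. Their sum is
\[
2\,|c_1|^{-1}\cos\big((s-1)k\theta+\phi\big)
\]
for some real $\phi$ that does not depend on $k$. As $n\to\infty$, we have $|c_j|^{-1}\sim(2\theta)^{s-1}(j-1)!\,(s-j)!$, and so
\[
\sum_{j=2}^{s-1}\frac{|c_1|}{|c_j|}\longrightarrow\sum_{j=2}^{s-1}\binom{s-1}{j-1}^{-1}\leq\frac{s-2}{s-1}<1 .
\]
Thus, for large $n$, the remaining terms of $G_k$ have total absolute value less than $|c_1|^{-1}$. Since $s-1\geq2$, the function $\cos((s-1)y+\phi)$ takes the value $-1$ at some $y\in[0,\pi]$, whatever $\phi$ is. This $y$ is within distance $r\pi/n$ of a point $k\theta$ with $1\leq k<d$. For large $n$ the cosine at that point is at most $-1/2$, and then $G_k<0$.
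\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pf}]
The property $\PF_r$ is unaffected by multiplication by $x$ and by substitutions $x\mapsto\lambda x$ with $\lambda>0$, and it passes to limits. Take $u$, $T$ and $w$ from Lemma~\ref{lem:perturbation}, and put $f=x^{T-1}u$ and $a=\deg f$. For $\lambda>0$, let $p_\lambda$ be the polynomial of degree $a$ with $\W(p_\lambda)=f(\lambda x)$. This numerator is $\PF_r$ by Lemma~\ref{lem:schoenberg}. Equation \eqref{eq:kernel} with $b=1$ and $\ell=0$ gives
\[
\W\big((x+1)p_\lambda\big)(x/\lambda)=\sum_i\Big((i+1)f_i+\frac{a-i+1}{\lambda}\,f_{i-1}\Big)x^i .
\]
As $\lambda\to\infty$, this converges to $x^{T-1}w$, which is not $\PF_r$. Hence $\W((x+1)p_\lambda)$ is not $\PF_r$ for large $\lambda$.
\end{proof}

\section{Final remarks}\label{sec:final}

\noindent Theorem~\ref{thm:main} gives the best resulting excess that depends only on $e$ and $e'$. We have not determined the best order when $\deg p$ and $\deg q$ are prescribed as well, except when $e,e'\leq0$, where the examples in the proof exist in all admissible degrees.

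For $e\geq e'\geq0$ with $e>0$, our example attaining the bound has a constant factor $q$. Example~\ref{ex:sharp} shows that not much can be gained by excluding it. If $e$ is finite and $\deg q=b$ is fixed, then for large $\deg p$ the order in Theorem~\ref{thm:main} cannot be lowered by more than $b$. In particular, assuming that both factors are nonconstant can lower $e\oplus e'$ by at most one. The example suggests the following refinement, which we could not prove.

\begin{question}
Let $\W(p)\in\ULC(m)$ and $\W(q)\in\ULC(n)$. Is it always true that
\[
\W(pq)\in\ULC\big(\max(m,\,n+\deg p)\big)\,?
\]
\end{question}

By Theorem~\ref{thm:main}, the answer is positive whenever $m-\deg p\leq\max(n-\deg q,\,0)$.

\begin{thebibliography}{GMTW15}

\bibitem[BFJ24]{BFJ}
P.~Br\"and\'en, L.~Ferroni, and K.~Jochemko, \emph{Preservation of inequalities under Hadamard products}, arXiv:2408.12386 (2024), to appear in Trans. Amer. Math. Soc.

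\bibitem[BH20]{BH}
P.~Br\"and\'en and J.~Huh, \emph{Lorentzian polynomials}, Ann. of Math. (2) \textbf{192} (2020), 821--891.

\bibitem[FH24]{FH}
L.~Ferroni and A.~Higashitani, \emph{Examples and counterexamples in Ehrhart theory}, EMS Surv. Math. Sci. (2024).

\bibitem[FK14]{FK}
I.~Fischer and M.~Kubitzke, \emph{Spectra and eigenvectors of the Segre transformation}, Adv. in Appl. Math. \textbf{56} (2014), 1--19.

\bibitem[GMTW15]{GMTW}
J.~L. Gross, T.~Mansour, T.~W. Tucker, and D.~G.~L. Wang, \emph{Log-concavity of combinations of sequences and applications to genus distributions}, SIAM J. Discrete Math. \textbf{29} (2015), 1002--1029.

\bibitem[Kar68]{Karlin}
S.~Karlin, \emph{Total positivity. Vol.~I}, Stanford University Press, 1968.

\bibitem[KG71]{KG}
J.~Keilson and H.~Gerber, \emph{Some results for discrete unimodality}, J. Amer. Statist. Assoc. \textbf{66} (1971), 386--389.

\bibitem[KPB61]{KPB}
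S.~Karlin, F.~Proschan, and R.~E. Barlow, \emph{Moment inequalities of P\'olya frequency functions}, Pacific J. Math. \textbf{11} (1961), 1023--1033.

\bibitem[Lig97]{Liggett}
T.~M. Liggett, \emph{Ultra logconcave sequences and negative dependence}, J. Combin. Theory Ser. A \textbf{79} (1997), 315--325.

\bibitem[Liu26]{Liu}
F.~Liu, \emph{Ehrhart properties under operations on lattice polytopes}, arXiv:2610.06338 (2026).

\bibitem[LM26]{LM}
Y.~Liu and J.~Mao, \emph{Preservation of log-concavity under Hadamard products}, arXiv:2609.11589 (2026).

\bibitem[LS93]{LS}
L.~Lov\'asz and M.~Simonovits, \emph{Random walks in a convex body and an improved volume algorithm}, Random Structures Algorithms \textbf{4} (1993), 359--412.

\bibitem[Mac95]{Macdonald}
I.~G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second ed., Oxford University Press, 1995.

\bibitem[Sch55]{Schoenberg}
I.~J. Schoenberg, \emph{On the zeros of the generating functions of multiply positive sequences and functions}, Ann. of Math. (2) \textbf{62} (1955), 447--471.

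\bibitem[Wag92]{Wagner}
D.~G. Wagner, \emph{Total positivity of Hadamard products}, J. Math. Anal. Appl. \textbf{163} (1992), 459--483.

\end{thebibliography}

\end{document}
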